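# A short proof of the 144 symmetries of the $\mathfrak{su}_3$ missing label

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé, Poulain d'Andecy and Vinet proved that the missing label operators $X,Y$ for tensor products of $\mathfrak{su}_3$ have a symmetry group of order 144. We give a short proof that never computes the matrices of $X$ and $Y$. The multiplicity spaces are the graded pieces of a ring with eight generators and the single relation $DD'=a_1a_2a_3+b_1b_2b_3$. The 144 symmetries are the permutations of the generators that preserve this relation. The operators $X$ and $Y$ are recovered from the commutator and anticommutator of two ladder operators, each of which has only two terms.

## 1. Introduction

### The theorem

We use the conventions of [1]. Let $e_{\mu\nu}$ be the usual generators of $\mathfrak{sl}_3$, with $\sum_\mu e_{\mu\mu}=0$. Let $[m_1,m_2]$ be the irreducible module of highest weight $(m_1-1,m_2-1)$. The Casimir elements are

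$$K=\sum e_{\mu\nu}e_{\nu\mu},\qquad L=\tfrac12\sum\bigl(e_{\mu\nu}e_{\nu\rho}e_{\rho\mu}+e_{\nu\mu}e_{\rho\nu}e_{\mu\rho}\bigr).$$

In $U(\mathfrak{sl}_3)^{\otimes2}$, with superscripts indicating the tensor factor, put

$$T^{(i_1,\dots,i_r)}=\sum e^{(i_1)}_{\mu_2\mu_1}e^{(i_2)}_{\mu_3\mu_2}\cdots e^{(i_r)}_{\mu_1\mu_r}.$$

Define $\overline T^{(i_1,\dots,i_r)}$ by reversing each pair of lower indices. The missing label operators are

$$X=\tfrac12\bigl(T^{(1,1,2)}-T^{(1,2,2)}\bigr)+\tfrac13(L\otimes1-1\otimes L),$$

$$Y=\tfrac12\bigl(T^{(1,1,2,2)}+\overline T^{(1,1,2,2)}\bigr)-\tfrac1{12}\bigl(T^{(1,2)}\bigr)^2-\tfrac5{12}K\otimes K-2T^{(1,2)}.$$

For $\mathbf m=(m_1,m_2,m_1',m_2',m_1'',m_2'')\in\mathbb Z_{>0}^6$, they act on the multiplicity space

$$M_{\mathbf m}=\operatorname{Hom}_{\mathfrak{sl}_3}\bigl([m_1'',m_2''],\,[m_1,m_2]\otimes[m_1',m_2']\bigr).$$

Call $\mathbf m$ *admissible* if $M_{\mathbf m}\ne0$. Set

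$$\ell=\tfrac13(m_1+2m_2+m_1'+2m_2'-m_1''-2m_2''),\qquad n=\tfrac13(2m_1+m_2+2m_1'+m_2'-2m_1''-m_2''),$$

and encode $\mathbf m$ by the array

$$\left[\begin{array}{ccc|ccc}
m_1&m_1'&m_2''&m_1+\ell-n&m_1'+\ell-n&m_2''+\ell-n\\
m_1'+m_2'-\ell&m_1+m_2-\ell&n&m_1'+m_2'-n&m_1+m_2-n&\ell\\
m_2+n-\ell&m_2'+n-\ell&m_1''+n-\ell&m_2&m_2'&m_1''
\end{array}\right].\tag{1}$$

Let $G$ be the group of order 144 generated by the following operations:

- row permutations, column permutations and transposition, each applied to both squares at once;
- the exchange of the two squares.

Let $\varepsilon$ be the character of $G$ that equals $-1$ on a swap of two rows or two columns, and $+1$ on transposition and on the exchange of the squares.

**Theorem.**

(a) *For every $g\in G$ and every admissible $\mathbf m$, the transformed array is the array of an admissible $g\mathbf m$. There is an isomorphism $\phi_g:M_{\mathbf m}\to M_{g\mathbf m}$ with*

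$$\phi_gX=\varepsilon(g)\,X\phi_g,\qquad \phi_gY=Y\phi_g.$$

(b) *There are no further affine symmetries: every invertible affine map of $\mathbb R^6$ that maps the admissible set onto itself comes from $G$.*

### Earlier work

Briand and Rosas [3] found the 144 linear symmetries of the numbers $\dim M_{\mathbf m}$ and showed that there are no others. They described the group as a permutation group on the rays of a cone. Briand, Rosas and Trandafir [4] later gave a computer-free proof. Part (b) is essentially their result, and we include a short proof for completeness.

Part (a) is the main theorem of Crampé, Poulain d'Andecy and Vinet [1], and theirs is the only proof I know of. Following Pluhař, Smirnov and Tolstoy [5], it builds a basis of $M_{\mathbf m}$ from the extremal projector and the known multiplicity formula, treating $\ell\le n$ and $n\le\ell$ separately. It then finds all matrix entries of $X$ and $Y$ by reordering in $U(\mathfrak{sl}_3)^{\otimes 2}$, and reads the symmetries off these entries. The calculation is only outlined in [1], where it is called "tedious but straightforward" for $X$ and "more complicated" for $Y$. The same authors' $E_6$ symmetry [2] concerns the abstract algebra generated by $X$ and $Y$, and does not by itself identify the modules $M_{\mathbf m}$.

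### What is new

The proof below needs no extremal projector, no multiplicity formula and no matrix entries of $X$ or $Y$. Its longest calculation is one scalar polynomial identity, which is displayed in full. It also gives a stronger conclusion:

> The maps $\phi_g$ form an action of $G$ by automorphisms of the ring $\bigoplus_{\mathbf m}M_{\mathbf m}$, and this action permutes eight generators.

The tools are classical. Polynomial invariants were applied to $SU(3)$ coupling in [6, 7]. The operator $\nabla$ in Section 3 is the Bargmann–Todorov derivative on a cone [8]. Up to normalisation, our ladder operators appear in the work of Mathur, Rathor and Sreeraj [9], who proposed their product as a missing label. The new steps are the visible symmetry of these operators (Lemma 2) and the formulas that recover $X$ and $Y$ from them (Lemma 3).

### Standard facts used

Besides complete reducibility and $[m_1,m_2]^*\cong[m_2,m_1]$, we use three textbook facts.

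**(F1)** [10, §13.2] Let $\mathcal O=\mathbb C[x,y]/(x\cdot y)$, where $x,y\in\mathbb C^3$. Its part $\mathcal O_{p,q}$ of bidegree $(p,q)$ is the module $[p+1,q+1]$, with

$$e_{\mu\nu}=x_\mu\partial_{x_\nu}-y_\nu\partial_{y_\mu}-\tfrac{p-q}3\delta_{\mu\nu}.$$

**(F2)** [11, Ch. II] The polynomial $SL_3$-invariants of vectors and covectors are generated by their pairings, the determinants of three vectors, and the determinants of three covectors.

**(F3)** [12] On $[m_1,m_2]$ one has $K=\sum\lambda_r^2-2$ and $L=\sum\lambda_r^3$, where

$$\lambda=\tfrac13\,(2m_1+m_2,\ m_2-m_1,\ -m_1-2m_2).$$

## 2. The ring of multiplicity spaces

Let $R=(\mathcal O^{\otimes3})^{SL_3}$, with variables $x^{(i)},y^{(i)}$ in the $i$-th factor. Grade $R$ by the three bidegrees $(p_i,q_i)$. By (F1), $M_{\mathbf m}$ is the graded piece of $R$ with

$$(p_1,q_1,p_2,q_2,p_3,q_3)=(m_1,m_2,m_1',m_2',m_2'',m_1'')-(1,1,1,1,1,1).$$

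The operators $X,Y$ act through the first two factors.

Put $c_{ij}=x^{(i)}\cdot y^{(j)}$, so that $c_{ii}=0$. By (F2) and complete reducibility, $R$ is generated by

$$(a_1,a_2,a_3)=(c_{31},c_{12},c_{23}),\qquad (b_1,b_2,b_3)=(c_{32},c_{21},c_{13}),$$

$$D=\det\bigl(x^{(1)},x^{(2)},x^{(3)}\bigr),\qquad D'=\det\bigl(y^{(1)},y^{(2)},y^{(3)}\bigr).$$

Since $DD'=\det(c_{ij})$, these generators satisfy

$$DD'=a_1a_2a_3+b_1b_2b_3.\tag{2}$$

**Lemma 1.** *The monomials*

$$f=a_1^{\alpha_1}a_2^{\alpha_2}a_3^{\alpha_3}\,b_1^{\beta_1}b_2^{\beta_2}b_3^{\beta_3}\,D^d(D')^{d'}\qquad\text{with } dd'=0\tag{3}$$

*form a basis of $R$. In particular, (2) generates all relations.*

*Proof.* They span by (2). Since $\sum p_i-\sum q_i=3(d-d')$, all such monomials in one graded piece have the same $d$ and $d'$.

Suppose $d'=0$. Evaluate at points where $x^{(1)},x^{(2)},x^{(3)}$ is the standard basis. There $D=1$, and the six $c_{ij}=y^{(j)}_i$ with $i\ne j$ take arbitrary values. So the monomials are independent. If $d=0$, exchange the roles of $x$ and $y$. ∎

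Let $\Gamma$ be the group of permutations of the eight generators that preserve the partition

$$\{a_1,a_2,a_3\},\quad\{b_1,b_2,b_3\},\quad\{D,D'\},$$

where the two triples may be exchanged. It has order $6\cdot6\cdot2\cdot2=144$. It preserves (2), so it acts on $R$ by ring automorphisms.

To identify $\Gamma$ with $G$, count degrees in the monomial (3):

$$\begin{aligned}
p_1&=\alpha_2+\beta_3+d,& p_2&=\alpha_3+\beta_2+d,& p_3&=\alpha_1+\beta_1+d,\\
q_1&=\alpha_1+\beta_2+d',& q_2&=\alpha_2+\beta_1+d',& q_3&=\alpha_3+\beta_3+d'.
\end{aligned}$$

This gives $n=\alpha_2+\beta_2+d+1$ and $\ell=\alpha_2+\beta_2+d'+1$. Hence the left and right squares of (1) are obtained by adding $d+1$ and $d'+1$, respectively, to every entry of

$$\begin{pmatrix}
\alpha_2+\beta_3&\alpha_3+\beta_2&\alpha_1+\beta_1\\
\alpha_3+\beta_1&\alpha_1+\beta_3&\alpha_2+\beta_2\\
\alpha_1+\beta_2&\alpha_2+\beta_1&\alpha_3+\beta_3
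\end{pmatrix}=\bigl(\alpha_{i+j}+\beta_{i-j}\bigr)_{i,j},\tag{4}$$

with indices modulo 3. So $\Gamma$ permutes the 18 entries of (1), and it realises each generator of $G$:

| Operation on (1) | Element of $\Gamma$ |
|---|---|
| row swap $i\mapsto h-i$ | $a_r\leftrightarrow b_{h-r}$ for all $r$ |
| column swap $j\mapsto h-j$ | $a_r\leftrightarrow b_{r-h}$ for all $r$ |
| transposition | $b_1\leftrightarrow b_2$ |
| exchange of the squares | $D\leftrightarrow D'$ |

Both groups have order 144, so this identifies $\Gamma$ with $G$. Each $g\in\Gamma$ therefore restricts to an isomorphism

$$\phi_g:M_{\mathbf m}\to M_{g\mathbf m}.$$

The table also shows that $\varepsilon(g)=-1$ exactly when $g$ exchanges the two triples.

## 3. Two ladder operators

Let $\Delta=\sum_\rho\partial_{x_\rho}\partial_{y_\rho}$. On polynomials of bidegree $(p,q)$ define

$$\nabla_\nu=(p+q+1)\,\partial_{x_\nu}-y_\nu\Delta.$$

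If $u$ has bidegree $(p-1,q-1)$, then modulo $x\cdot y$ we have

$$\partial_{x_\nu}\bigl((x\cdot y)u\bigr)\equiv y_\nu u,\qquad \Delta\bigl((x\cdot y)u\bigr)\equiv(p+q+1)u.$$

So $\nabla_\nu$ is well defined on $\mathcal O$. On $\mathcal O^{\otimes3}$ put

$$A=\sum_\nu x^{(1)}_\nu\nabla^{(2)}_\nu,\qquad B=\sum_\nu x^{(2)}_\nu\nabla^{(1)}_\nu.$$

**Lemma 2.** *For a basis monomial $f$ as in (3), with formal partial derivatives,*

$$\begin{aligned}
Af&=(\beta_1+\beta_2+\alpha_3+d+d'+1)\,b_3\,\partial_{a_3}f-a_1a_2\,\partial_{b_1}\partial_{b_2}f,\\
Bf&=(\alpha_1+\alpha_2+\beta_3+d+d'+1)\,a_3\,\partial_{b_3}f-b_1b_2\,\partial_{a_1}\partial_{a_2}f.
\end{aligned}$$

*In particular, $A$ and $B$ preserve $R$ and commute with the three involutions*

$$\tau_a=(a_1\,a_2),\qquad\tau_b=(b_1\,b_2),\qquad\tau_D=(D\,D').$$

*Proof.* By definition,

$$A=(p_2+q_2+1)\,x^{(1)}\cdot\partial_{x^{(2)}}-a_2\Delta^{(2)}.$$

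No generator involves both $x^{(2)}$ and $y^{(2)}$.

- The generators involving $x^{(2)}$ are $b_2,\ a_3,\ D$. Their gradients in $x^{(2)}$ are $y^{(1)},\ y^{(3)},\ x^{(3)}\times x^{(1)}$.
- The generators involving $y^{(2)}$ are $a_2,\ b_1,\ D'$. Their gradients in $y^{(2)}$ are $x^{(1)},\ x^{(3)},\ y^{(3)}\times y^{(1)}$.

Since $c_{11}=c_{33}=0$ and $\partial_D\partial_{D'}f=0$, the chain rule gives

$$x^{(1)}\cdot\partial_{x^{(2)}}f=b_3\,\partial_{a_3}f,\qquad \Delta^{(2)}f=b_3\,\partial_{a_3}\partial_{a_2}f+a_1\,\partial_{b_2}\partial_{b_1}f.$$

Now $a_2\partial_{a_2}f=\alpha_2f$ and $p_2+q_2-\alpha_2=\beta_1+\beta_2+\alpha_3+d+d'$. This proves the formula for $A$.

Exchanging the first two tensor factors swaps $A\leftrightarrow B$ and $a_r\leftrightarrow b_r$, and changes the signs of $D$ and $D'$. This gives the formula for $B$. ∎

## 4. Recovering $X$ and $Y$

Fix $\mathbf m$. For $i=1,2,3$, let $K_i,L_i$ be the Casimir values on $[m_1,m_2]$, $[m_1',m_2']$, $[m_1'',m_2'']$ respectively. Let $\lambda,\lambda',\lambda''$ be the corresponding triples from (F3). Put

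$$s=\lambda_1,\qquad t=\lambda_1',\qquad w=s-t,\qquad \kappa_i=K_i+2,\qquad\kappa=\kappa_1+\kappa_2+\kappa_3,$$

$$z_r=\lambda_r''+\tfrac12(s+t)\quad(r=1,2,3),\qquad z_4=\tfrac12(m_2+m_2'),\qquad z_5=\tfrac12(m_2-m_2').$$

Since $\sum\lambda_r=0$ and $\lambda_2-\lambda_3=m_2$, (F3) gives

$$\lambda_2\lambda_3=s^2-\tfrac12\kappa_1,\qquad L_1=3s^3-\tfrac32\kappa_1s,\qquad m_2^2=2\kappa_1-3s^2.\tag{5}$$

The same identities hold for the second module, with $t$ in place of $s$.

**Lemma 3.** *On $M_{\mathbf m}$,*

$$AB-BA=2X+w\bigl(\tfrac12\kappa-1-2w^2\bigr),\tag{6}$$

$$\tfrac12(AB+BA)=Y-wX+\tfrac1{12}\Phi,\tag{7}$$

*where $\Phi$ is the scalar*

$$\Phi=\sum_{r=1}^5z_r^4-\tfrac14\kappa^2-\bigl(\tfrac32w^2+2\bigr)\kappa+\tfrac{75}{16}w^4+12w^2+3.\tag{8}$$

*Proof.* **Step 1: rewriting the definitions.** Consider the operator matrices $E=(e_{\mu\nu})$ and $S=E^2-\frac32E$. Because $\sum_\rho[e_{\mu\rho},e_{\rho\nu}]=3e_{\mu\nu}$, we have

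$$\sum_\rho e_{\mu\rho}e_{\rho\nu}=\bigl(S+\tfrac32E\bigr)_{\mu\nu},\qquad \sum_\rho e_{\rho\nu}e_{\mu\rho}=\bigl(S-\tfrac32E\bigr)_{\mu\nu}.\tag{9}$$

For operator matrices $U,V$, write $\langle U,V\rangle=\sum U_{\mu\nu}\otimes V_{\nu\mu}$, acting on the first two factors. Set

$$T=\langle E,E\rangle,\qquad P=\langle S,E\rangle,\qquad Q=\langle E,S\rangle,\qquad W=\langle S,S\rangle.$$

By (9), the definitions of $X$ and $Y$ become

$$X=\tfrac12(P-Q)+\tfrac13(L_1-L_2),\qquad Y=W+\tfrac14T-\tfrac1{12}T^2-\tfrac5{12}K_1K_2.\tag{10}$$

Both $K$ and $L=\sum S_{\mu\nu}e_{\nu\mu}$ are given by totally symmetric tensors. Their diagonal images therefore expand binomially, and on $M_{\mathbf m}$ we get

$$K_3=K_1+K_2+2T,\qquad L_3=L_1+L_2+3(P+Q).\tag{11}$$

Thus $T$ is a scalar on $M_{\mathbf m}$, and

$$P=X+\tfrac16(L_3+L_2-3L_1),\qquad Q=-X+\tfrac16(L_3+L_1-3L_2).\tag{12}$$

**Step 2: a single factor.** Work on $\mathcal O_{p,q}=[m_1,m_2]$. Let $N_{\mu\nu}=x_\mu\partial_{x_\nu}-y_\nu\partial_{y_\mu}$, so that $N=E-\lambda_2$. Euler's identity and $x\cdot y=0$ give

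$$(N^2)_{\mu\nu}=(p+2)\,x_\mu\partial_{x_\nu}-x_\mu y_\nu\Delta+(q-1)\,y_\nu\partial_{y_\mu}+q\,\delta_{\mu\nu}.$$

From this and the definition of $\nabla_\nu$,

$$x_\mu\nabla_\nu=\bigl(N^2+(q-1)N-q\bigr)_{\mu\nu},\qquad \nabla_\nu x_\mu-x_\mu\nabla_\nu=(N+p+q+2)_{\mu\nu}.$$

Define $C_{\mu\nu}=\nabla_\nu x_\mu-x_\mu\nabla_\nu$ and $F_{\mu\nu}=\frac12(\nabla_\nu x_\mu+x_\mu\nabla_\nu)$. Substituting $N=E-\lambda_2$ and using (5), we obtain

$$C=E+2s,\qquad F=S+sE+\lambda_2\lambda_3+1=S+sE+s^2-\tfrac12K_1.\tag{13}$$

On the second factor the same formulas hold with $t$ and $K_2$.

**Step 3: two factors.** By the definitions of $A$ and $B$,

$$AB=\langle F-\tfrac12C,\ F+\tfrac12C\rangle,\qquad BA=\langle F+\tfrac12C,\ F-\tfrac12C\rangle.$$

Insert (13), and use $\operatorname{tr}E=0$ and $\operatorname{tr}S=K$. For the commutator,

$$AB-BA=\langle F,C\rangle-\langle C,F\rangle=P-Q+wT+6stw-tK_1+sK_2.$$

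By (10) and (5), $P-Q=2X-2(s^3-t^3)+\kappa_1s-\kappa_2t$. Therefore

$$AB-BA=2X+w\,(T+K_1+K_2+2-2w^2).$$

By (11), this is (6).

For the anticommutator,

$$\begin{aligned}
\tfrac12(AB+BA)&=\langle F,F\rangle-\tfrac14\langle C,C\rangle\\
&=W+tP+sQ+\bigl(st-\tfrac14\bigr)T+3st(st-1)-\tfrac12(K_1t^2+K_2s^2)-\tfrac14K_1K_2.
\end{aligned}$$

By (10) and (12), this has the form (7) with

$$\begin{aligned}
\Phi={}&T^2+(12st-6)T+2K_1K_2+36st(st-1)-6(K_1t^2+K_2s^2)\\
&+2(s-3t)L_1+2(t-3s)L_2+2(s+t)L_3.
\end{aligned}\tag{14}$$

**Step 4: the scalar.** It remains to show that (14) equals (8). The first four power sums of $\lambda''$ are $0,\ \kappa_3,\ L_3,\ \frac12\kappa_3^2$. Hence

$$\sum_{r=1}^5 z_r^4=\tfrac12\kappa_3^2+2(s+t)L_3+\tfrac32(s+t)^2\kappa_3+\tfrac3{16}(s+t)^4+\tfrac18\bigl(m_2^4+6m_2^2(m_2')^2+(m_2')^4\bigr).$$

In this expression and in (14), substitute (5), $K_i=\kappa_i-2$ and $T=\frac12(\kappa_3-\kappa_1-\kappa_2)+1$. Both become polynomials in $L_3,\kappa_1,\kappa_2,\kappa_3$, with the following coefficients.

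| Monomial | In (14) | In $\sum z_r^4$ | Difference |
|---|---|---|---|
| $L_3$ | $2(s+t)$ | $2(s+t)$ | $0$ |
| each $\kappa_i^2$ | $\frac14$ | $\frac12$ | $-\frac14$ |
| $\kappa_1\kappa_2$ | $\frac52$ | $3$ | $-\frac12$ |
| $\kappa_1\kappa_3$ and $\kappa_2\kappa_3$ | $-\frac12$ | $0$ | $-\frac12$ |
| $\kappa_1$ | $-3s^2+3st-6t^2-2$ | $-\frac32s^2-\frac92t^2$ | $-\frac32w^2-2$ |
| $\kappa_2$ | $-6s^2+3st-3t^2-2$ | $-\frac92s^2-\frac32t^2$ | $-\frac32w^2-2$ |
| $\kappa_3$ | $6st-2$ | $\frac32(s+t)^2$ | $-\frac32w^2-2$ |
| $1$ | $\frac34(s+t)^4+\frac{21}4w^4+12w^2+3$ | $\frac34(s+t)^4+\frac9{16}w^4$ | $\frac{75}{16}w^4+12w^2+3$ |

The last column gives (8). ∎

## 5. Proof of the theorem

### Part (a)

We must show that $gXg^{-1}=\varepsilon(g)X$ and $gYg^{-1}=Y$ on $R$. It suffices to check this for a set of generators of $\Gamma$.

**The involutions $\tau_a,\tau_b,\tau_D$.** They have $\varepsilon=1$, and they commute with $A$ and $B$ by Lemma 2. By Lemma 3, they commute with $X$ and $Y$ provided they preserve $w$, $\kappa$ and $\sum z_r^4$.

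In terms of the exponents in (3),

$$3w=(\alpha_1+\alpha_2-2\alpha_3)-(\beta_1+\beta_2-2\beta_3),$$

so $w$ is preserved.

Next put $\theta=\alpha_1+\alpha_2+\beta_1+\beta_2+2$. Since $s+t=n+\lambda_1''$, we have

$$\begin{aligned}
2z_1&=n+m_2''+2m_1''&&=\theta+2(\alpha_3+\beta_3+d+d'+1),\\
2z_2&=n+m_2''&&=\theta+2d,\\
2z_3&=n-m_2''&&=(\alpha_2-\alpha_1)+(\beta_2-\beta_1),\\
2z_4&=m_2+m_2'&&=\theta+2d',\\
2z_5&=m_2-m_2'&&=(\alpha_1-\alpha_2)+(\beta_2-\beta_1).
\end{aligned}$$

Thus $\tau_a$, $\tau_b$, $\tau_D$ act by $z_3\leftrightarrow z_5$, $z_3\leftrightarrow-z_5$ and $z_2\leftrightarrow z_4$ respectively. They therefore preserve $\sum z_r^4$ and $\sum z_r^2$. They also preserve $\kappa$, because (5) gives

$$\sum_{r=1}^5 z_r^2=\kappa_3+\tfrac34(s+t)^2+\tfrac12\bigl(m_2^2+(m_2')^2\bigr)=\kappa-\tfrac34w^2.$$

**Duality.** Exchanging $x^{(i)}\leftrightarrow y^{(i)}$ for all $i$ acts on $R$ as

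$$\omega=(a_1\,b_3)(a_2\,b_2)(a_3\,b_1)(D\,D')\in\Gamma,\qquad\varepsilon(\omega)=-1.$$

By (F1), this exchange conjugates $e_{\mu\nu}$ to $-e_{\nu\mu}$ in each factor. By (9), it conjugates $S_{\mu\nu}$ to $S_{\nu\mu}$. It therefore fixes $T,W,K$ and changes the signs of $P,Q,L$. By (10), it sends $(X,Y)$ to $(-X,Y)$.

**These four elements generate $\Gamma$.** We have $\omega\tau_b\omega=(a_2\,a_3)$ and $\omega\tau_a\omega=(b_2\,b_3)$. Together with $\tau_a,\tau_b,\tau_D$, these give all permutations within the three blocks. Finally, $\omega$ exchanges the two triples. This proves (a). ∎

### Part (b)

Use the coordinates $(p_i,q_i)$. By Lemma 1 and the equality $\deg DD'=\deg a_1a_2a_3$, the admissible set is the monoid $\mathcal S\subset\mathbb Z_{\ge0}^6$ generated by the degrees of the eight generators.

Let $\psi$ be an invertible affine map with $\psi(\mathcal S)=\mathcal S$. The origin is the only point of $\mathcal S$ that is not the midpoint of two other points of $\mathcal S$. So $\psi$ is linear, and it permutes the indecomposable elements of $\mathcal S$. These are exactly the eight degrees, since none of them dominates another coordinatewise.

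By (4), a real combination of the eight degrees with coefficients $\alpha_r,\beta_r,d,d'$ vanishes exactly when

$$\alpha_1=\alpha_2=\alpha_3,\qquad\beta_1=\beta_2=\beta_3,\qquad d=d'=-\alpha_1-\beta_1.$$

Hence two generators have equal coefficients in every linear relation exactly when they lie in the same block. It follows that $\psi$ permutes the degrees by an element of $\Gamma$. The space of relations has dimension two, so the degrees span $\mathbb R^6$, and this element determines $\psi$. ∎

## 6. Two consequences and an example

**The multiplicity formula.** By (4), the basis monomials of $M_{\mathbf m}$ form a single chain, in which consecutive terms differ by the factor $a_1a_2a_3/(b_1b_2b_3)$. The chain has $\min\alpha_r+\min\beta_r+1$ terms. This recovers the fact that, for admissible $\mathbf m$, $\dim M_{\mathbf m}$ is the smallest entry of (1).

**Tridiagonality.** Up to scalars, the two terms of $A$ multiply a monomial by $b_3/a_3$ and by $a_1a_2/(b_1b_2)$. The two terms of $B$ multiply it by the inverses of these. By Lemma 3, $X$ and $Y$ are therefore simultaneously tridiagonal in the monomial basis. The existence of such a basis was first shown in [1].

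**The two octets in $\mathbf 8\otimes\mathbf 8$.** Take $\mathbf m=(2,2,2,2,2,2)$. The basis is $u=a_1a_2a_3$, $v=b_1b_2b_3$, and Lemma 2 gives

$$ABu=u-4v,\qquad ABv=8v-2u,\qquad BAu=8u-2v,\qquad BAv=v-4u.$$

Here $w=0$, $\kappa=24$ and $z=(4,2,0,2,0)$, so $\Phi=99$. Lemma 3 yields

$$X=\begin{pmatrix}-7/2&1\\-1&7/2\end{pmatrix},\qquad Y=\begin{pmatrix}-15/4&-3\\-3&-15/4\end{pmatrix}.$$

The eigenvalues are $\pm\frac32\sqrt5$ for $X$ and $-\frac34,\,-\frac{27}4$ for $Y$. They agree with Example 2 of [1, §1.4] at $p=q=1$.
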